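# Simultaneous solutions of the extended discrete KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when different multi-times of the extended discrete KP hierarchy are compatible. This gives all solutions of the full hierarchy and all regular solutions for any finite set of multi-times.

## 1. Introduction

Our aim is to solve the extended discrete KP hierarchy in several multi-times at once. This hierarchy, introduced by Svinin [1], equips the phase space of the discrete KP hierarchy [2] with one multi-time $t^{(n)}=(t^{(n)}_1,t^{(n)}_2,\dots)$ for each $n\in\mathbb N=\{1,2,\dots\}$. The main result of [1] concerns a single multi-time: the $n$th discrete KP is a chain of differential KP hierarchies related by gauge transformations.

We extend this description to a set $N$ of multi-times. The key fact is that the commutator of the $m$th and $n$th hierarchies, with all their flows taken together, factorizes (Proposition 2). For finite $N$, every regular solution turns out to be a product of independent chains of the kind found in [1]. Each multi-time has its own chain, except that one pair may share a chain, and for suitable $N$ arbitrarily many multi-times act independently (Propositions 5 and 7). For $N=\mathbb N$ we list all solutions, with no regularity assumption (Proposition 8). Irregular solutions for finite $N$ obey the criterion of Proposition 3, but we do not list them.

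Section 2 fixes notation and recalls earlier work. In Section 3 we compute the commutator and show that flows from different multi-times generate a free Lie algebra. Sections 4 and 5 treat finite $N$ and $N=\mathbb N$.

## 2. The $n$th discrete KP hierarchy

The phase space has coordinates $w_k(i)$, $k\in\mathbb N$, $i\in\mathbb Z$. Let $\mathcal A$ be the ring of complex polynomials in them and $\Lambda$ the shift $i\to i+1$. The flows $\partial_p^{(n)}=\partial/\partial t_p^{(n)}$ are defined in [1] by
$$
z^{p(n-1)}\partial^{(n)}_pS=Q^{pn}_+S-S\Lambda^{pn},\qquad S=I+\sum_{k\ge1}w_kz^{k(n-1)}\Lambda^{-kn},\qquad Q=S\Lambda S^{-1},\tag{1}
$$
where $+$ retains the nonnegative powers of $\Lambda$. Put
$$
\phi_i(z)=1+\sum_{k\ge1}w_k(i)z^{-k},\qquad u_i=w_1(i),\qquad V_i^{(n)}=\operatorname{span}_{\mathcal A}\{z^k\phi_{i+kn}:k\ge0\}.
$$
Applying (1) to the vector $(z^i)_{i\in\mathbb Z}$ gives the familiar Grassmannian form of the flows (compare [3]):
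$$
(\partial^{(n)}_p+z^p)\phi_i\in V^{(n)}_i.\tag{2}
$$
Since $\mathcal A((z^{-1}))=V_i^{(n)}\oplus z^{-1}\mathcal A[[z^{-1}]]$, condition (2) determines the derivation $\partial_p^{(n)}$ of $\mathcal A$. It is therefore equivalent to (1).

The inclusion $zV^{(n)}_{i+n}\subset V_i^{(n)}$ shows that $\partial_p^{(n)}+z^p$ preserves $V^{(n)}_i$. Hence $[\partial_p^{(n)},\partial_q^{(n)}]\phi_i$ lies in both summands, and flows with the same $n$ commute.

We write $\partial^{(n)}=\partial_1^{(n)}$ and
$$
r_i^{(n)}=z\phi_{i+n}/\phi_i,\qquad h_i^{(n)}=r_i^{(n)}-(u_{i+n}-u_i)=z+O(z^{-1}).
$$
The first flow is
$$
\partial^{(n)}\phi_i=z\phi_{i+n}-(z+u_{i+n}-u_i)\phi_i=(h_i^{(n)}-z)\phi_i,\tag{3}
$$
so that
$$
\partial^{(m)}\log r_i^{(n)}=h^{(m)}_{i+n}-h_i^{(m)}.\tag{4}
$$
All flows of one multi-time are encoded in the Miwa shift
$$
T^{(n)}_\lambda=\exp\Big(-\sum_{p\ge1}\frac{\partial_p^{(n)}}{p\lambda^p}\Big),
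$$
which is an automorphism of $\mathcal A[[\lambda^{-1}]]$.

**Proposition 1.** *The Miwa shift acts by*
$$
T_\lambda^{(n)}\phi_i(z)=\phi_i(z)\,\frac{r_i^{(n)}(z)-r_i^{(n)}(\lambda)}{z-\lambda}.\tag{5}
$$

**Remark 1.** This is a known identity of Fay type [4, 5]. We include a proof in the present notation.

**Proof of Proposition 1.** We have
$$
(1-z/\lambda)\,T^{(n)}_\lambda\phi_i=\exp\Big(-\sum_p\frac{\partial_p^{(n)}+z^p}{p\lambda^p}\Big)\phi_i\in V_i^{(n)}[[\lambda^{-1}]].
$$
The left side has leading term $-z/\lambda$, so it equals $-(z/\lambda)\phi_{i+n}+\gamma\phi_i$ with $\gamma\in\mathcal A[[\lambda^{-1}]]$. Setting $z=\lambda$ gives $\gamma=\phi_{i+n}(\lambda)/\phi_i(\lambda)$. $\Box$

**Example 1.** Let $\phi_i=1+b_i/z$. Modulo $V_i^{(n)}$ we have $z^k\equiv-b_{i+kn}z^{k-1}$ for $k\ge0$. Thus (2) preserves this form and becomes
$$
\partial_p^{(n)}b_i=(-1)^pb_ib_{i+n}\cdots b_{i+(p-1)n}\,(b_{i+pn}-b_i).\tag{6}
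$$
For fixed $n$ this is the discrete Burgers hierarchy [6]; see also [7]. Here
$$
h_i^{(n)}=z-\frac{b_i(b_{i+n}-b_i)}{z+b_i}.\tag{7}
$$
Both formulas remain valid if all $\phi_i$ are multiplied by one constant series $\omega=1+O(z^{-1})$.

Svinin later identified each $n$th discrete KP with an invariant submanifold of the Darboux–KP chain of [3], and obtained many lattices by intersecting invariant submanifolds [8, 9, 10]. The $\tau$-functions in [1] and the wave function in [8] are written as functions of all multi-times. In [9, Section 3.2], however, he points out that flows with different $n$ need not commute. To our knowledge, neither their commutator nor their common solutions have been determined. The extensions of discrete KP in [11, 12] use other flows.

## 3. The commutator of two hierarchies

Let $N\subset\mathbb N$, and let $R$ be the integral domain of formal power series in $t_p^{(n)}$, $n\in N$, $p\in\mathbb N$. An *$N$-solution* is a sequence $\phi_i\in1+z^{-1}R[[z^{-1}]]$ satisfying the $n$th discrete KP for every $n\in N$. It is determined by its value at $t=0$. Holomorphic solutions are covered through their Taylor series.

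Call an ideal $I\subset\mathcal A$ *consistent* if the flows with $n\in N$ preserve it and commute on $\mathcal A/I$. By Taylor's formula, every zero of a consistent ideal is the initial value of an $N$-solution on which the ideal vanishes. Conversely, the polynomial relations satisfied by an $N$-solution form a consistent prime ideal.

For $m\ne n$ we shall need two conditions at a site $i$:
$$
\begin{aligned}
B_i(m,n):&\quad z(\phi_{i+n}-\phi_{i+m})=(u_{i+n}-u_{i+m})\phi_i,\\
P_i(m,n):&\quad \phi_i\phi_{i+m+n}=\phi_{i+m}\phi_{i+n}.
\end{aligned}
$$
The first says that $h_i^{(m)}=h_i^{(n)}$. The second says that $r^{(m)}_{i+n}=r_i^{(m)}$, or equivalently that $r^{(n)}_{i+m}=r^{(n)}_i$.

**Proposition 2.** *Put $r=r_i^{(m)}$, $s=r_i^{(n)}$ and $\kappa=\phi_i\phi_{i+m+n}/(\phi_{i+m}\phi_{i+n})$. Let the subscripts $0,1,2$ denote evaluation at $z,\lambda,\mu$. Then*
$$
[T^{(m)}_\lambda,T^{(n)}_\mu]\,\phi_i(z)=\frac{\phi_i(z)\,r_1s_2\,(\kappa_2-\kappa_1)\,\Delta}{(z-\lambda)(z-\mu)(r_1-r_2)(s_1-s_2)},\qquad
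\Delta=\begin{vmatrix}1&r_0&s_0\\1&r_1&s_1\\1&r_2&s_2\end{vmatrix}.\tag{8}
$$

**Proof.** Since $r_{i+n}^{(m)}=\kappa r$, formula (5) gives
$$
T_\lambda^{(m)}s_a=s_a\,\frac{\kappa_ar_a-\kappa_1r_1}{r_a-r_1},\qquad a=0,2.
$$
Apply $T^{(m)}_\lambda$ to $T_\mu^{(n)}\phi_i=\phi_i(s_0-s_2)/(z-\mu)$. The result, multiplied by $(z-\lambda)(z-\mu)/\phi_i(z)$, is
$$
\begin{aligned}
&s_0(\kappa_0r_0-\kappa_1r_1)-s_2(\kappa_2r_2-\kappa_1r_1)\frac{r_0-r_1}{r_2-r_1}\\
&\quad=(\kappa_0r_0s_0-\kappa_1r_1s_0-\kappa_2r_0s_2)+r_1s_2\Big(\kappa_2+(\kappa_1-\kappa_2)\frac{r_0-r_1}{r_2-r_1}\Big).
\end{aligned}
$$
The opposite order is obtained by exchanging $r\leftrightarrow s$ and $1\leftrightarrow2$. This fixes the first bracket and $r_1s_2$, so the difference of the two orders is
$$
r_1s_2(\kappa_2-\kappa_1)\Big(\frac{r_0-r_2}{r_1-r_2}-\frac{s_0-s_2}{s_1-s_2}\Big).
$$
This is (8), because $\Delta=(r_0-r_2)(s_1-s_2)-(s_0-s_2)(r_1-r_2)$. $\Box$

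**Remark 2.** The coefficient of $\lambda^{-1}\mu^{-1}$ in (8) reads
$$
[\partial^{(m)},\partial^{(n)}]\phi_i=(u_{i+m+n}-u_{i+m}-u_{i+n}+u_i)\,(\partial^{(m)}-\partial^{(n)})\phi_i .
$$

**Proposition 3.** *A prime ideal $I$ preserved by the flows with $n\in N$ is consistent if and only if, for every $i$ and all distinct $m,n\in N$, at least one of $B_i(m,n)$ and $P_i(m,n)$ holds modulo $I$. In particular, every $N$-solution satisfies one of the two identically in $t$.*

**Proof.** The flows commute on $\mathcal A/I$ exactly when the Miwa shifts do. Clear the denominators in (8) and reduce modulo $I$. The factors $r_1-r_2$ and $s_1-s_2$ are $\lambda-\mu$ times a unit, and $\mathcal A/I$ is a domain. So the commutator vanishes on $\phi_i$ if and only if $\kappa_1=\kappa_2$ or $\Delta=0$.

The first equality means $\kappa=1$, which is $P_i(m,n)$. For the second, put $g=h_i^{(n)}-h_i^{(m)}=O(z^{-1})$. Then
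$$
\Delta=(r_0-r_2)(g_1-g_2)-(g_0-g_2)(r_1-r_2),
$$
and the coefficient of $z$ is $g_1-g_2$. Thus $\Delta=0$ if and only if $g=0$, which is $B_i(m,n)$. $\Box$

On the whole phase space, flows from different multi-times satisfy no relation at all.

**Proposition 4.** *For each $n$ let $X_n$ be a nonzero finite linear combination of the $\partial_p^{(n)}$, $p\in\mathbb N$. Then the $X_n$ freely generate a free associative algebra of operators on $\mathcal A$, and hence a free Lie algebra.*

**Proof.** It suffices to work on the reduction (6). Let $p_n$ be the largest $p$ occurring in $X_n$. If $f$ is a polynomial in $b_0,\dots,b_j$, then $X_nf$ is a polynomial in $b_0,\dots,b_{j+np_n}$, and
$$
\frac{\partial (X_nf)}{\partial b_{j+np_n}}=c_n\,b_jb_{j+n}\cdots b_{j+n(p_n-1)}\,\frac{\partial f}{\partial b_j},\qquad c_n\ne0.
$$
Give the word $X_{n_k}\cdots X_{n_1}$ the weight $e=\sum_a n_ap_{n_a}$. Then $\partial(X_{n_k}\cdots X_{n_1}b_0)/\partial b_e$ is a nonzero monomial. The gaps between its indices, followed by $e$, are $n_1$ repeated $p_{n_1}$ times, then $n_2$ repeated $p_{n_2}$ times, and so on. Distinct words of weight $e$ therefore give distinct monomials, while words of smaller weight give zero. Taking $e$ maximal shows that no nontrivial combination of words annihilates $b_0$. $\Box$

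## 4. Discrete KP with several multi-times

In this section $N$ is finite. We assume $\gcd N=1$, since the residue classes of $i$ modulo $\gcd N$ evolve independently.

Let $\pi$ be a partition of $N$ into blocks. Impose $B_i(m,n)$ when $m,n$ are in the same block and $P_i(m,n)$ when they are in different blocks, for all $i$. The coefficients of these equations generate an ideal $I_\pi$, whose zero set we call $\mathcal M_\pi$. For a block $C$ put $t^C=\sum_{n\in C}t^{(n)}$.

**Proposition 5.** *(i) The ideal $I_\pi$ is consistent, and modulo $I_\pi$ we have $\partial_p^{(m)}=\partial_p^{(n)}$ for $m,n$ in the same block.*

*(ii) Suppose that $\pi$ has at least two blocks, and put $d_C=\gcd(N\setminus C)$. The $N$-solutions on $\mathcal M_\pi$ are exactly the products*
$$
\phi_i=\rho^i\prod_{C\in\pi}f_i^C(t^C),\qquad f^C_{i+d_C}=f^C_i.\tag{9}
$$
*Here $\rho\in1+z^{-1}\mathbb C[[z^{-1}]]$, and each sequence $\rho^if_i^C$ satisfies the conditions $B$ of the block $C$ and solves the $n$th discrete KP, $n\in C$, in the multi-time $t^C$.*

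**Proof.** (i) Fix a block $C$ and first work modulo the ideal $J_C$ of its conditions $B$. For $m,n\in C$, the conditions $B_{i+km}(m,n)$, $k\ge 0$, give $zV^{(m)}_{i+n}\subset V_i^{(m)}$. Iterating, and using symmetry, we get $V_i^{(n)}=V_i^{(m)}$. Hence $\partial_p^{(m)}\equiv\partial_p^{(n)}$.

Let $F_i=z(\phi_{i+n}-\phi_{i+m})-(u_{i+n}-u_{i+m})\phi_i$. By the same inclusion, $\partial_p^{(m)}F_i\equiv(\partial_p^{(m)}+z^p)F_i$ lies in $V_i^{(m)}$. It is also $O(z^{-1})$, so it vanishes. Thus the flows of $C$ preserve $J_C$.

Now let $l\in C$ and $n\notin C$. Modulo $I_\pi$ we have $r_{i+n}^{(l)}=r_i^{(l)}$, so (5) gives
$$
T_\lambda^{(l)}r_i^{(n)}\equiv r_i^{(n)}.\tag{10}
$$
Every defining condition of $I_\pi$ not included in $J_C$ can be written in terms of the $r_i^{(n)}$ with $n\notin C$. Therefore $T_\lambda^{(l)}$ preserves $I_\pi$, and so do the coefficients of its logarithm. By (5) and (10), Miwa shifts from different blocks commute modulo $I_\pi$.

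(ii) Consider a product (9) and let $n\in C$. The factors belonging to other blocks have period $n$ and do not depend on $t^{(n)}$. Multiplication by them preserves (2) and leaves $r_i^{(n)}$ unchanged. Since $r_i^{(n)}$ has period $d_C$, the product is an $N$-solution on $\mathcal M_\pi$.

Conversely, take a point of $\mathcal M_\pi$. The sequence $\log\phi_i$ is annihilated by $(\Lambda^m-1)(\Lambda^n-1)$ for all $m,n$ in different blocks, and hence by the greatest common divisor of these polynomials. A root of unity of order $e>1$ is a common root exactly when the nonempty set $\{n\in N:e\nmid n\}$ lies in one block $C$, that is, when $e\mid d_C$. It is then a simple root of the divisor. The $d_C$ are pairwise coprime, so the divisor equals
$$
(\Lambda-1)^2\prod_C\frac{\Lambda^{d_C}-1}{\Lambda-1}.
$$
Thus $\log\phi_i$ is a linear function of $i$ plus a sum of $d_C$-periodic sequences. This gives (9) at $t=0$.

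Evolve each $\rho^if_i^C$ by the $n$th discrete KP, $n\in C$. The conditions $B$ persist by (i). Periodicity of $f^C$ persists by uniqueness, because the shift by $d_C$ and multiplication by $\rho^{d_C}$ both map solutions to solutions. The product (9) is then the $N$-solution with the given initial value. $\Box$

**Remark 3.** The results of [1] apply to each factor $\rho^if_i^C$. It is a chain of differential KP hierarchies related by gauge transformations, with $\tau$-functions $\tau_i^C$. If $\pi$ has $k$ blocks and $[z^{-1}]=(z^{-1},z^{-2}/2,\dots)$, then
$$
\phi_i=\rho^{(1-k)i}\prod_C\frac{\tau_i^C(t^C-[z^{-1}])}{\tau_i^C(t^C)}.
$$

We call an $N$-solution *regular* if, for all $i$ and all distinct $m,n\in N$,
$$
\partial^{(n)}h_i^{(n)}\neq0,\qquad \phi_{i+m}\ne\phi_{i+n}
$$
as formal series. The first condition says that no KP wave function in the chain is a plane wave in $t_1^{(n)}$.

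**Example 2.** Let $N=\{m,n\}$ be a single block, with $m<n$. Then $\mathcal M_\pi$ is the reduction denoted $\mathcal M_{m,n,1}$ in [10], and its invariance is due to Svinin [8]. For $n=m+1$ the field $v_i=u_{i+n}-u_{i+m}$ obeys the Bogoyavlenskii lattice
$$
\partial^{(m)}v_i=v_i\sum_{j=1}^m(v_{i-j}-v_{i+j}).
$$

**Example 3.** Let $d_1,\dots,d_k\ge2$ be pairwise coprime, $k\ge2$, and let $N$ consist of the numbers $n_a=d_1\cdots d_k/d_a$. Take singleton blocks and $\rho=1$. The $a$th factor in (9) is, after relabelling its sites, an arbitrary $d_a$-periodic solution of discrete KP. This is a solution of the $d_a$th modified Gelfand–Dickey hierarchy [13]. So $k$ multi-times commute and act independently. For $N=\{2,3\}$, the multi-time $t^{(2)}$ carries the modified Boussinesq hierarchy and $t^{(3)}$ the modified KdV hierarchy.

Regular solutions occur here. Take each factor as in Example 1, with all $d_1+\dots+d_k$ initial values distinct and nonzero. By (6) and (7), $\partial^{(n)}h_i^{(n)}$ has a double pole, and $\phi_{i+m}$ and $\phi_{i+n}$ have different zeros.

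Let $K$ be the field of fractions of $R$. The next observation holds for infinite $N$ as well.

**Proposition 6.** *If $B_i(m,n)$ holds and $\phi_{i+m}\neq\phi_{i+n}$ for all $i$, then $U=\operatorname{span}_K\{\phi_j:j\ge0\}$ is infinite-dimensional.*

**Proof.** The hypotheses give $u_{j+n}\ne u_{j+m}$, so $z^{-1}\phi_j$ is a multiple of $\phi_{j+n}-\phi_{j+m}$. Hence $U$ contains $z^{-k}\phi_0$ for all $k\ge0$. $\Box$

**Proposition 7.** *Every regular $N$-solution lies on some $\mathcal M_\pi$. All blocks of $\pi$ are singletons, except possibly one block of two elements. If $\pi$ has at least two blocks, the solution is a product (9) with all $d_C\ge2$.*

**Proof.** Write $m\sim_in$ if $h_i^{(m)}=h_i^{(n)}$. For each $i$ this is an equivalence relation on $N$.

*Step 1. Whether $m\sim_in$ depends only on $i$ modulo $\gcd(m,n)$.* Fix a residue class and let $E$ be the set of its sites at which $m\not\sim_in$. If $i\in E$, then $P_i(m,n)$ holds by Proposition 3. So $r^{(n)}_{i+m}=r_i^{(n)}$, and (4) shows that $\partial^{(m)}$ annihilates this series. Thus $\partial^{(m)}h^{(n)}_{i+m}=0$, whereas $\partial^{(m)}h_{i+m}^{(m)}\ne0$. It follows that $i+m\in E$, and likewise $i+n\in E$.

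If $E$ is unbounded below, it is therefore the whole class. Suppose instead that $E$ has a least element $k$. By (3), the derivation $\delta=\partial^{(n)}-\partial^{(m)}$ annihilates $\phi_{k-m}$ and $\phi_{k-n}$, but not $\phi_k$. Apply $\delta$ to equation (3) for $\partial^{(m)}\phi_{k-m}$ and for $\partial^{(n)}\phi_{k-n}$. As the time derivatives commute, we obtain
$$
z\,\delta\phi_k=(\delta u_k)\,\phi_{k-m}=(\delta u_k)\,\phi_{k-n}.
$$
Hence $\phi_{k-m}=\phi_{k-n}$, contrary to regularity. So $E$ is empty or the whole class.

*Step 2. The relation $\sim_i$ does not depend on $i$.* Let $l,m,n\in N$. If $l\not\sim_im$ and $l\not\sim_in$, then $P_i(l,m)$ and $P_i(l,n)$ hold. In this case $h^{(m)}$ and $h^{(n)}$ are unchanged under $i\to i+l$. If instead, say, $l\sim_im$, then Step 1 gives $l\sim_{i+l}m$ and
$$
m\sim_in\iff l\sim_in\iff l\sim_{i+l}n\iff m\sim_{i+l}n.
$$
Thus $\sim_i$ and $\sim_{i+l}$ coincide. Since $\gcd N=1$, all the relations coincide. Their classes form a partition $\pi$, and the solution lies on $\mathcal M_\pi$ by Proposition 3.

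*Step 3. No block has three elements.* If $m<n<l$ lie in one block, then $B_i(m,n)$ and $B_i(m,l)$ express $\phi_{i+l}$ as a $K$-linear combination of $\phi_{i+m}$ and $\phi_{i+n}$. Then $U$ is spanned by $\phi_0,\dots,\phi_{l-1}$, contradicting Proposition 6.

*Step 4. At most one block has two elements.* We may assume that there are at least two blocks, so that (9) holds. Fix a valuation $\nu$ of the field $K(z,\rho)$ that is trivial on $K$ and has $\nu(z)>0$.

Let $C=\{m,n\}$ be a block with $m<n$. Put $d=d_C$, $X=z\rho^m$, $Y=z\rho^n$ and $v_i=u_{i+n}-u_{i+m}\ne0$. The conditions $B$ give the $d$ homogeneous linear equations
$$
Yf^C_{i+n}-Xf^C_{i+m}-v_if^C_i=0,\qquad i\in\mathbb Z/d\mathbb Z .
$$
Their determinant vanishes. It is a polynomial in $X,Y$ over $K$ of total degree $d$, with constant term $\pm\prod v_i\neq0$ and with coefficient $\pm1$ at $Y^d$.

If $\nu(Y)>0$, then also $\nu(X)>0$, and the constant term is the only term of least valuation. If $\nu(Y)<0$, then $\nu(Y)<\nu(X)$, and $Y^d$ is the only such term. Both cases are impossible, so $\nu(z)=-n\nu(\rho)$. This determines $n$, and hence the block.

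Finally, $d_C=1$ would make $r_i^{(n)}=z\rho^n$ constant for $n\in C$, contrary to regularity. $\Box$

**Remark 4.** For reductions that treat all sites alike, no regularity is needed to reach $\mathcal M_\pi$. Proposition 3, applied at one site, shows that every shift-invariant consistent prime ideal contains some $I_\pi$.

## 5. Discrete KP with all multi-times

We now take $N=\mathbb N$, which is the full system of [1]. Below, $\omega$ and $\rho$ denote series of the form $1+O(z^{-1})$.

**Proposition 8.** *Up to a shift of $i$, every $\mathbb N$-solution has one of the following forms:*

*(a) $\phi_i=\omega\rho^i$;*

*(b) $\phi_{i+2}=\phi_i$;*

*(c) $\phi_i=\omega(1+b_i/z)$, where $(b_i)$ is one of the sequences*
$$
(\dots,0,0,\alpha,\beta,\beta,\beta,\dots),\qquad(\dots,0,0,\alpha,\beta,\alpha,\beta,\dots),
$$
*or else $b_i=\alpha$ on $d\mathbb Z$ or on $d\mathbb Z_{\ge0}$, for some $d\ge3$, and $b_i=0$ elsewhere.*

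*Conversely, every initial value of one of these forms extends to a unique $\mathbb N$-solution of the same form.*

**Remark 5.** In case (a), $\rho$ is constant and $\log\omega$ is linear in the times. In case (b), the even multi-times act trivially and the odd ones all give the same modified KdV hierarchy. In case (c), $\omega$ is constant and $\alpha,\beta$ obey the ordinary differential equations (6).

For generic $\alpha,\beta$, the second sequence in (c) violates $B(1,2)$ at its first nonzero site and $P(1,2)$ at the preceding site. So regularity cannot be omitted from Proposition 7.

**Proof of Proposition 8.** We begin with the converse. Each family is polynomially parametrized, so its ideal is prime. By Proposition 3 it suffices to check invariance and the alternative between $B$ and $P$.

In (a), formula (5) multiplies all $\phi_i$ by the same factor, and $P$ always holds. Family (b) is invariant because the flows commute with the shift. There $B$ holds for $m,n$ of equal parity, and $P$ holds otherwise.

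In (c), equation (6) keeps zeros fixed and gives equal velocities to sites with equal tails $(b_j)_{j\ge i}$. So each pattern is invariant. By (7), $B_i(m,n)$ holds if $b_i=0$ or $b_{i+m}=b_{i+n}$. In the remaining cases one of $m,n$ is a period of the tail, and $P_i(m,n)$ holds.

Now let $\phi$ be any $\mathbb N$-solution. At a given site $i$ put $y_m=\phi_{i+m}/\phi_i$. Write $m\sim n$ if $h_i^{(m)}=h_i^{(n)}$, that is, if $y_m-y_n\in z^{-1}R$. By Proposition 3 and (4),
$$
l\not\sim m\quad\Longrightarrow\quad y_{l+m}=y_ly_m,\qquad \partial^{(l)}y_m=0.\tag{11}
$$
Call the site $i$

- *stationary* if $h^{(l)}_j=h^{(l)}_i$ for all $j\ge i$ and all $l$;
- *collinear* if all positive integers are equivalent;
- *periodic* if the tail $(\phi_j)_{j\ge i}$ has a period $d\ge2$ such that $1\sim\dots\sim d-1\not\sim d$.

At a periodic site $\phi_{i+m}\ne\phi_i$ for $0<m<d$, so $d$ is the least period.

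*Step 1. Every site is of one of these types.* Suppose that $i$ is neither stationary nor collinear. By (4) there are $l,m$ with $\partial^{(l)}y_m\neq0$, and then $l\sim m$. The set $Z=\{n:n\not\sim m\}$ is nonempty.

Let $n\in Z$. By (11), $\partial^{(l)}y_{m+n}=y_n\partial^{(l)}y_m\ne0$, so $m+n\sim m$. Repeating the argument gives $m+2n\sim m$ and $y_{m+2n}=y_my_n^2$. Therefore $y_m(y_n-1)$ and $y_my_n(y_n-1)$ both lie in $z^{-1}R$. They have the same coefficient of $z^{-1}$, so they are equal, and $y_n=1$. In particular, $Z$ is a single equivalence class.

Every $n\in Z$ is a period of the tail. For $k\notin Z$, (11) gives $y_{k+n}=y_k$. For $k\in Z$, differentiating $\phi_{i+n}=\phi_i$ gives $h^{(k)}_{i+n}=h_i^{(k)}=z$. Then $y_{k+n}\in1+z^{-1}R$, so $k+n\in Z$ and $y_{k+n}=1=y_k$. Since $m\notin Z$, we have $d=\min Z\ge2$, and the site is periodic.

*Step 2. Suppose that all sites are stationary.* Put $\rho_j=\phi_{j+1}/\phi_j$. Since $h_j^{(n)}$ does not depend on $j$, all $z(\rho_j-\rho_k)$ lie in $R$, and so does
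$$
r_j^{(n)}-r_{j+1}^{(n)}=z(\rho_j-\rho_{j+n})\,\rho_{j+1}\cdots\rho_{j+n-1}.
$$
Hence, for $j<k$,
$$
\rho_j=\rho_k\qquad\text{or}\qquad\rho_{j+1}\cdots\rho_{k-1}=1.\tag{12}
$$
If $\rho_j=\rho_{j+2}$ for all $j$, then (12) with $k=j+3$ gives (a) or (b).

Otherwise (12) shows that some $\rho_j$ equals $1$. Then every $\rho_k$ has the form $1+c_k/z$, and a product of such factors is $1$ only if each factor is $1$. Choose $c_k\ne0$. By (12), all other $c_j$ are equal, and so they vanish. This is (c) with $\alpha=\beta$.

*Step 3. In all other cases, either (b) holds or $\phi_j=\omega(1+b_j/z)$ for all $j$.* Stationarity passes from a site to all later sites. So every sufficiently negative site is now collinear or periodic, and the sequence $\phi_j$ is not constant.

Suppose that all sufficiently negative sites are collinear, and choose $\phi_j\neq\phi_k$. Then $z(\phi_j-\phi_k)=(u_j-u_k)\phi_i$ for all sufficiently negative $i$. These $\phi_i$ thus have a common value $\omega$, and collinearity gives the asserted form.

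Otherwise the periodic sites are unbounded below. Their tails share the least period $d$, so the whole sequence is $d$-periodic and every site is collinear or periodic. If $d=2$, we have (b). If $d\ge3$ and all sites were periodic, then $B_i(1,2)$ and $\phi_{i+1}\ne\phi_{i+2}$ would hold for all $i$, contradicting Proposition 6. So some site $i$ is collinear. Since $\phi_{i+d}=\phi_i$, the asserted form holds with $\omega=\phi_i$.

*Step 4. The sequence $(b_j)$.* Consider a site with $b_i=\alpha\ne0$. By (7), $m\sim n$ means $b_{i+m}=b_{i+n}$. If the site is stationary, comparing the poles of $h_i^{(n)}=h^{(n)}_{i+n}$ gives $b_{i+n}=b_i$ for all $n$. So the site is in any case collinear or periodic.

If it is collinear, its tail is $(\alpha,\beta,\beta,\dots)$. If it is periodic, its tail repeats a block $(\alpha,\beta,\dots,\beta)$ of length $d$, with $\beta\neq\alpha$. For $d\ge3$ we must have $\beta=0$, since otherwise $i+1$ would be a nonzero site that is neither collinear nor periodic.

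If there is a leftmost nonzero site, its tail gives (c). If there is none, the nonzero sites far to the left are periodic, because $(b_j)$ is not constant. We then obtain (b) or the pattern supported on $d\mathbb Z$. $\Box$
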